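\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theor}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{cond}{Conditions}
\newtheorem{rem}{Remark}

\newcommand{\KS}{\mathrm{KS}}
\newcommand{\Op}{\mathbf{Op}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\re}{\mathrm{Re}\,}

\begin{document}

\begin{center}
{\large\bf A one-step proof of the entropic bound\\[2pt]
for quantized one-dimensional maps}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 0.5cm

\begin{abstract}
\noindent
Anantharaman and Nonnenmacher conjectured that the metric entropy of a semiclassical measure of a chaotic system is at least half of its mean logarithmic expansion rate. Gutkin proved this for ``tensorial'' quantizations of piecewise linear maps whose slopes are powers of one integer. His proof builds a quantum tower over the map and follows its evolution up to the Ehrenfest time.

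We give a short proof which uses a single step of the quantum evolution. The three-lines theorem yields an inequality for the eigenstates of any unitary matrix, and the entropic bound is the semiclassical limit of this inequality for one explicit test function. The argument applies to all quantizations and to arbitrary integer slopes.
\end{abstract}

\section{Introduction}

A basic question of quantum chaos is how the eigenstates of a classically chaotic system are distributed in the semiclassical limit. The limiting distributions are invariant under the classical dynamics and are called {\it semiclassical measures}. By the Quantum Ergodicity Theorem \cite{Sc,Ze,Co}, almost all eigenstates of an ergodic system approach the Liouville measure. Other limits do occur, for instance for cat maps \cite{FND} and for the Walsh-quantized baker's map \cite{AN1}, and one would like to know how strongly localized they can be. A recent survey is \cite{No}.

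For Anosov geodesic flows, Anantharaman \cite{An} showed that every semiclassical measure $\mu$ has positive metric (Kolmogorov-Sinai) entropy. Explicit lower bounds were then found by Anantharaman, Nonnenmacher and Koch \cite{AN2,AKN}. These involve the maximal expansion rate, and they deteriorate when the expansion is far from uniform. The bound conjectured in those works is
\begin{equation}\label{conj}
H_{\KS}(\mu)\geq\frac12\int|\log J^u|\,d\mu ,
\end{equation}
where $J^u$ is the unstable Jacobian.

Gutkin \cite{Gu} established (\ref{conj}) for a family of non-uniformly expanding interval maps, and showed by examples that it is sharp. Rivi\`ere \cite{Ri} proved it for Anosov surfaces. Both proofs apply the entropic uncertainty principle \cite{MU} at a time of the order of the Ehrenfest time, and return to finite times by subadditivity. Since the Ehrenfest time varies from orbit to orbit, both first make the expansion uniform, by a tower in \cite{Gu} and by a suspension in \cite{Ri}. The entropy of the original system is recovered from Abramov's formula.

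Here we prove Gutkin's theorem without any of these steps, and without the Egorov property. Apart from elementary measure theory, the only result we use is Hadamard's three-lines theorem.

\section{Model and statement of the main result}

We work with the model of \cite{Gu}, which goes back to \cite{PZK,BKS}. Let $I=[0,1]$ and $0=c_0<c_1<\dots<c_l=1$. Put $I_j=[c_{j-1},c_j)$ for $j<l$, and $I_l=[c_{l-1},1]$.

\begin{cond}
The numbers $\Lambda_j=(c_j-c_{j-1})^{-1}$ are integers larger than one, and $T:I\to I$ is given by
\[
T(x)=\Lambda_j(x-c_{j-1}),\qquad x\in I_j .
\]
\end{cond}

We write $\Lambda(x)=\Lambda_j$ for $x\in I_j$. The inverse branches of $T$ and its set of discontinuities are
\[
S_j(y)=c_{j-1}+y/\Lambda_j\quad(y\in I),\qquad D=\{c_1,\dots,c_{l-1}\}.
\]
We will see that semiclassical measures give no mass to $D$, so the conventions at these points do not matter. Since $T(0)=0$ and $T(1)=1$, for every $y\in I$
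\begin{equation}\label{branch}
S_j(y)\notin D\quad\Longrightarrow\quad S_j(y)\in I_j\ \mbox{ and }\ T(S_j(y))=y .
\end{equation}

To quantize $T$, divide $I$ into $N=N_k$ cells $E_s=[(s-1)/N,s/N]$, $s=1,\dots,N$.

\begin{cond}
$N_k\to\infty$, and all the numbers $N_kc_j$ are integers.
\end{cond}

\noindent
A {\it quantization} of $T$ is a sequence of unitary $N_k\times N_k$ matrices $U_k$ with
\begin{equation}\label{quant}
|U_k(r,s)|^2=\frac{|E_s\cap T^{-1}E_r|}{|E_s|}.
\end{equation}
Up to finitely many points, $T^{-1}E_r$ is the union of the intervals $S_j(E_r)$, of lengths $(N\Lambda_j)^{-1}$. As $\Lambda_j$ and $Nc_{j-1}$ are integers, $S_j(E_r)$ lies in a single cell, which we call $E_{s_j(r)}$. These $l$ cells are distinct, because they belong to different branches. Hence (\ref{quant}) says that
\begin{equation}\label{row}
|U_k(r,s_j(r))|=\Lambda_j^{-1/2}\quad(j=1,\dots,l),\qquad U_k(r,s)=0\ \mbox{ for all other } s.
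\end{equation}

An observable $f$ is quantized by the diagonal matrix $\Op_k(f)$ of its averages over the cells. A normalized eigenstate $\psi_k$ of $U_k$ defines a probability measure $\mu_k$ on $I$ by
\[
\int f\,d\mu_k=\langle\psi_k,\Op_k(f)\psi_k\rangle=\sum_s|\psi_k(s)|^2\,\frac1{|E_s|}\int_{E_s}f(x)\,dx .
\]
A semiclassical measure is a weak limit of such measures $\mu_k$ along a subsequence.

\begin{theor}\label{main}
Assume Conditions 1 and 2, and let $U_k$ be any quantization of $T$. Then every semiclassical measure $\mu$ is $T$-invariant and satisfies
\begin{equation}\label{bound}
H_{\KS}(T,\mu)\geq\frac12\sum_{j=1}^l\mu(I_j)\log\Lambda_j .
\end{equation}
\end{theor}

The main result of \cite{Gu}, Theorem 3 there, is the following special case. The map is $T_p(x)=p^{n_j}x \bmod 1$ on $I_j$, the dimension is $N_k=p^k$, and the cells are labelled by $k$ digits in base $p$. On a cell belonging to $I_j$ the ``tensorial'' quantization acts by
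\[
U_k|x_1\dots x_k\rangle=|x_{n_j+1}\dots x_k\rangle\otimes \mathbf{U}_{n_j}|x_{n_j}\rangle\otimes\dots\otimes \mathbf{U}_1|x_1\rangle ,
\]
where the $\mathbf{U}_i$ are unitary $p\times p$ matrices with all entries of modulus $p^{-1/2}$. These operators satisfy (\ref{quant}), as do their variants in \cite{Gu} with $\mathbf{U}_i$ depending on the remaining digits.

Other quantizations and other slopes are left open in \cite[Sec.~9]{Gu}, and Theorem~\ref{main} covers them. It also implies the bound $H_{\KS}\geq\int\log\Lambda\,d\mu-\frac12\log\max_j\Lambda_j$ of \cite[Thm.~2]{Gu}. By the examples in \cite[Sec.~8]{Gu}, the factor $1/2$ in (\ref{bound}) cannot be increased.

The paper is organized as follows. Section 3 contains the inequality for eigenstates of unitary matrices. In Section 4 we take its semiclassical limit and deduce that $\mu$ is invariant. The bound (\ref{bound}) is proved in Section 5, and Section 6 contains some final remarks.

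\section{An inequality for eigenstates}

We use the three-lines theorem in the following form. Let $F$ be an entire function which is bounded on the strip $0\leq\re z\leq1$. If $|F|\leq 1$ on the two boundary lines, then $|F|\leq1$ on the whole strip.

\begin{lemm}\label{key}
Let $\psi$ be a normalized eigenvector of a unitary $N\times N$ matrix $U$. Let $v_1,\dots,v_N$ be positive numbers, and put $w_r=\sum_s|U_{rs}|\,v_s$. Then
\begin{equation}\label{keyeq}
\sum_s|\psi_s|^2\log v_s\leq\sum_r|\psi_r|^2\log w_r .
\end{equation}
\end{lemm}

\begin{proof}
No row of $U$ vanishes, so $w_r>0$. Multiplying $U$ by a phase, we may assume that $U\psi=\psi$, and hence also $U^*\psi=\psi$. In the sums below we omit the indices at which $\psi$ vanishes. The entire function
\[
F(z)=\sum_{r,s}\overline{\psi_r}\left(\frac{|\psi_r|}{w_r}\right)^{z}U_{rs}\left(\frac{v_s}{|\psi_s|}\right)^{z}\psi_s
\]
is bounded on the strip $0\leq\re z\leq 1$. If $\re z=0$, the powers have modulus one. Then $F(z)$ is a matrix element of $U$ between two unit vectors, and $|F(z)|\leq1$. If $\re z=1$, the triangle inequality gives
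\[
|F(z)|\leq\sum_r\frac{|\psi_r|^2}{w_r}\sum_s|U_{rs}|\,v_s\leq1 .
\]
Therefore $|F(t)|\leq 1$ for $0\leq t\leq1$. Since $F(0)=1$, it follows that $\re F'(0)\leq0$. From $\sum_sU_{rs}\psi_s=\psi_r$ and $\sum_r\overline{\psi_r}U_{rs}=\overline{\psi_s}$ we find
\[
F'(0)=\sum_r|\psi_r|^2\log\frac{|\psi_r|}{w_r}+\sum_s|\psi_s|^2\log\frac{v_s}{|\psi_s|}.
\]
The terms containing $\log|\psi|$ cancel, and (\ref{keyeq}) remains.
\end{proof}

\begin{rem}
Differentiating an interpolation inequality at its $L^2$ endpoint is the classical way to prove entropic uncertainty relations \cite{Hi,MU}. Weighted versions are used in \cite{AN2,AKN}, and the eigenvectors of quantum graphs are treated by the relation of \cite{MU} in \cite{KS}. Those arguments interpolate with an $\ell^1\to\ell^\infty$ bound, and the entropies of $\psi$ and $U\psi$ appear with the same sign. Here we interpolate with a weighted $\ell^\infty\to\ell^\infty$ bound. The two entropies then have opposite signs and cancel, so no quantity on the scale $1/N$ is left to be estimated.
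\end{rem}

\section{Semiclassical limit}

From now on $\mu$ is a semiclassical measure, and we pass to a subsequence along which $\mu_k\to\mu$. By (\ref{row}), the classical counterpart of the matrix $(|U_k(r,s)|)$ is the transfer operator
\[
(\cL v)(y)=\sum_{j=1}^l\Lambda_j^{-1/2}\,v(S_j(y)),\qquad y\in I .
\]

\begin{prop}\label{limit}
For every bounded Borel function $v:I\to[0,\infty)$,
\begin{equation}\label{limiteq}
\int\log v\,d\mu\leq\int\log\cL v\,d\mu ,
\end{equation}
where the integrals may take the value $-\infty$.
\end{prop}

\begin{proof}
First let $v$ be continuous and positive, so that $\cL v$ is continuous and positive too. Let $x_s$ be the midpoint of $E_s$, and apply Lemma~\ref{key} to $U_k$ and $\psi_k$ with $v_s=v(x_s)$. The points $x_{s_j(r)}$ and $S_j(x_r)$ lie in the same cell. By (\ref{row}) and the uniform continuity of $v$,
\[
w_r=\sum_j\Lambda_j^{-1/2}\,v(x_{s_j(r)})=(\cL v)(x_r)+o(1)
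\]
as $k\to\infty$, uniformly in $r$. For every continuous $f$ we have $\sum_s|\psi_k(s)|^2f(x_s)\to\int f\,d\mu$. Thus (\ref{keyeq}) becomes (\ref{limiteq}) in the limit.

Next let $v$ be Borel, with values in an interval $[a,b]\subset(0,\infty)$. Choose continuous functions $v^{(i)}:I\to[a,b]$ converging to $v$ almost everywhere for the finite measure $\mu+\sum_j(S_j)_*\mu$. Then $v^{(i)}\to v$ and $\cL v^{(i)}\to\cL v$ hold $\mu$-almost everywhere, and (\ref{limiteq}) follows by dominated convergence. For general $v$, apply this to $v+\delta$ and let $\delta\downarrow0$, using monotone convergence.
\end{proof}

The inequality (\ref{limiteq}) already forces invariance. A similar deduction is familiar for the topological pressure \cite[Thm.~9.11]{Wa}.

\begin{cor}\label{inv}
$\mu(D)=0$, and $\mu$ is $T$-invariant.
\end{cor}

\begin{proof}
For a Borel set $A\subseteq I$ put $A'=\{y\in I:\ S_j(y)\in A\mbox{ for some }j\}$. Take $v=\exp(t\one_A)$ with $t>0$. Then $\cL v\leq l\exp(t\one_{A'})$, and (\ref{limiteq}) gives $t\mu(A)\leq\log l+t\mu(A')$. Letting $t\to\infty$, we get
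\[
\mu(A)\leq\mu(A').
\]
For $A=D\cup\{0,1\}$ we have $A'=\{0,1\}$, so $\mu(D)=0$. Now let $B$ be a Borel set and $A=(T^{-1}B)\setminus D$. Then $A'\subseteq B$ by (\ref{branch}), so $\mu(T^{-1}B)\leq\mu(B)$. The same inequality for $I\setminus B$ gives equality.
\end{proof}

\section{Proof of the entropic bound}

For a word $\varepsilon=\varepsilon_0\dots\varepsilon_{n-1}$ in the letters $1,\dots,l$, let $[\varepsilon]=\bigcap_{i=0}^{n-1}T^{-i}I_{\varepsilon_i}$ be the corresponding cylinder. The empty word gives $I$. The cylinders of length $n$ form a partition of $I$. Denote by $m_n(x)$ the $\mu$-measure of the one containing $x$, and put
\[
h_n=-\sum_{|\varepsilon|=n}\mu([\varepsilon])\log\mu([\varepsilon])=-\int\log m_n\,d\mu .
\]
These numbers are finite, and $h_0=0$. By the definition of metric entropy, $H_{\KS}(T,\mu)\geq\lim_n h_n/n$.

\begin{proof}[Proof of Theorem~\ref{main}]
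Invariance is Corollary~\ref{inv}. Fix $n\geq0$ and consider the test function
\[
v=\Lambda^{1/2}\,m_{n+1}\,\one_{I\setminus D}.
\]
Let $y\in[\varepsilon]$, where $|\varepsilon|=n$. By (\ref{branch}), the point $S_j(y)$ lies in $D$ or in $[j\varepsilon]$. So $\Lambda_j^{-1/2}v(S_j(y))$ equals $0$ or $\mu([j\varepsilon])$, and by invariance
\[
(\cL v)(y)\leq\sum_{j=1}^l\mu([j\varepsilon])=\mu(T^{-1}[\varepsilon])=m_n(y).
\]
Since $\mu(D)=0$, Proposition~\ref{limit} gives
\[
\frac12\int\log\Lambda\,d\mu-h_{n+1}=\int\log v\,d\mu\leq\int\log m_n\,d\mu=-h_n .
\]
Thus $h_{n+1}-h_n\geq\frac12\sum_j\mu(I_j)\log\Lambda_j$ for every $n\geq 0$. Summing over $n$ proves (\ref{bound}).
\end{proof}

\begin{rem}
The quantity $\int\log(\cL v/v)\,d\mu$ is the one that appears in the variational formula of Donsker and Varadhan \cite{DV}. Its relation to entropy, through the conditional probabilities $m_{n+1}/(m_n\circ T)$, is a standard idea of the thermodynamic formalism; see \cite{Le}. What we add is that eigenstates make this quantity non-negative.
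\end{rem}

\section{Conclusions and outlook}

The bound (\ref{bound}) depends on two properties of the quantum evolution: it is unitary, and the moduli of its entries are given by (\ref{row}). The factor $1/2$ is the exponent in (\ref{row}). Non-uniform slopes cause no difficulty, because a single step never requires comparing the Ehrenfest times of different orbits.

Lemma~\ref{key} uses a basis in which $U$ is sparse, so it does not apply directly to Hamiltonian systems. It has a basis-free relative. For a Hermitian matrix $A$ and a normalized eigenvector $\psi$ of $U$, the three-lines theorem applied to $\langle U^n\psi,(Ue^{zA})^n\psi\rangle$ gives
\[
n\,\langle\psi,A\psi\rangle\leq\sup_{t\in\mathbb{R}}\,\log\big\|\big(Ue^{(1+it)A}\big)^n\big\| .
\]
This is also a consequence of the multivariate Golden-Thompson inequality of \cite{SBT}. The right-hand side involves a damped propagator, the kind of operator whose norm is estimated by a topological pressure in \cite{NZ}. This suggests an approach to (\ref{conj}) for Anosov systems of any dimension. We have not carried it out, and make no claim about that case.

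\end{document}
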